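\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\varnothing}
\newcommand{\mset}[1]{\{\!\{#1\}\!\}}
\newcommand{\ca}{\widetilde{\angle}}
\newcommand{\Ck}{(\mathrm{C}_\kappa)}
\newcommand{\Cz}{(\mathrm{C}_0)}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dis}{dis}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Lower Curvature Bounds on Spaces of Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

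\begin{abstract}
We determine all metric pairs $(X,A)$, exponents $1\leq p<\infty$, and constants $\kappa\in\R$ for which the space of persistence diagrams $\DD_p(X,A)$ is an Alexandrov space with curvature at least $\kappa$. If $X$ is a complete length space and $A\neq X$, this happens exactly when $p=2$, $\kappa\leq 0$, and the open set $X\setminus A$ has curvature at least $\kappa$ locally. In particular, $\DD_2$ preserves negative lower curvature bounds, which answers a question of Che, Galaz-Garc\'ia, Guijarro, and Membrillo Solis. The proof rests on a globalization theorem for incomplete spaces that requires no convexity. We also characterize the pairs whose diagram spaces are length or geodesic spaces, find the lower curvature bounds near each individual diagram, and identify the approximations of metric pairs that induce Gromov--Hausdorff approximations of diagram spaces for finite $p$.
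\end{abstract}

\subjclass[2020]{53C23, 55N31, 49Q22}
\keywords{Alexandrov spaces, globalization theorem, metric pairs, persistence diagrams}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Persistence diagrams are the standard summaries of persistent homology, and statistical work with them depends on the geometry of the space they form. Turner, Mileyko, Mukherjee, and Harer \cite{TMMH} proved that the classical diagrams, with the $2$-Wasserstein metric, form an Alexandrov space of non-negative curvature. They used this structure to compute Fr\'echet means.

Che, Galaz-Garc\'ia, Guijarro, and Membrillo Solis \cite{CGGM} studied the diagram spaces $\DD_p(X,A)$ of a general \emph{metric pair}, that is, a metric space $X$ with a non-empty closed subset $A$. Their structure theorem \cite[Theorem~B]{CGGM} concerns $1\leq p<\infty$. It states that $\DD_p(X,A)$ inherits completeness and separability from $X$, that it is geodesic if $X$ is proper and geodesic, and that $\DD_2(X,A)$ is non-negatively curved if $X$ is a proper non-negatively curved Alexandrov space. They left open whether a negative lower bound also passes from $X$ to $\DD_2(X,A)$ \cite[Section~5]{CGGM}. Bubenik and Hartsock \cite{BH} weakened properness to the existence of nearest points in $A$. Their curvature theorem still requires $X$ to be a geodesic Alexandrov space of non-negative curvature.

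\subsection*{Our contributions}
We replace the two geometric assertions of the structure theorem by necessary and sufficient conditions, valid for every metric pair. Throughout, $1\leq p<\infty$. We write $|x|=d(x,A)$, and we give $X/A$ the quotient metric $\min\{d(x,y),|x|+|y|\}$ and the base point $*=[A]$. Two points $x,y\in X\setminus A$ are \emph{$p$-close} if
\[
d(x,y)^p<|x|^p+|y|^p.
\]
We call $(X,A)$ \emph{$p$-intrinsic} if, in $X/A$, the distance between any two $p$-close points, and the distance from any point to $*$, is the infimum of the lengths of the curves joining them. We call it \emph{$p$-geodesic} if, in addition, these infima are attained. An Alexandrov space is, for us, a complete length space satisfying the four-point comparison (see Section~\ref{s:prelim}).

\begin{theorem}\label{t:curvature}
Let $(X,A)$ be a metric pair with $A\neq X$, and let $\kappa\in\R$. Then $\DD_p(X,A)$ is an Alexandrov space with curvature $\geq\kappa$ if and only if the following conditions hold:
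\begin{enumerate}
\item $p=2$ and $\kappa\leq 0$;
\item $X/A$ is complete and $(X,A)$ is $2$-intrinsic;
\item $X$ has curvature $\geq\kappa$ at every point of $X\setminus A$.
\end{enumerate}
\end{theorem}

Condition (2) is automatic when $X$ is a complete length space. Hence $\DD_2$ preserves every lower curvature bound $\kappa\leq0$, with no loss in the constant and with no assumption on properness or nearest points. This answers the question in \cite{CGGM}.

Theorem~\ref{t:curvature} says more, because condition (3) is local and ignores $A$. The space $X$ need not have any lower curvature bound, and $X\setminus A$ need not be convex. For instance, $\DD_2(X,A)$ is non-negatively curved if $X$ is a finite connected metric graph and $A$ is its vertex set. The same is true if $X$ is a complete Riemannian manifold and $A$ contains every point at which some sectional curvature is negative.

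The definition of Alexandrov space in \cite{CGGM} also asks for geodesics. By our second result, Theorem~\ref{t:curvature} holds under that convention with ``$2$-geodesic'' in place of ``$2$-intrinsic''.

\begin{theorem}\label{t:geodesic}
For every metric pair $(X,A)$, the following assertions hold:
\begin{enumerate}
\item $\DD_p(X,A)$ is a length space if and only if $(X,A)$ is $p$-intrinsic.
\item $\DD_p(X,A)$ is a geodesic space if and only if $(X,A)$ is $p$-geodesic.
\end{enumerate}
\end{theorem}

We also determine the lower curvature bounds near each diagram.

\begin{theorem}\label{t:pointwise}
Let $X$ be a complete length space, let $A\neq X$, and let $\sigma\in\DD_p(X,A)$. Then $\DD_p(X,A)$ has curvature $\geq\kappa$ at $\sigma$ if and only if $p=2$, $\kappa\leq0$, and, for some $\delta>0$, the space $X$ has curvature $\geq\kappa$ at every point of $\sigma$ and at every $x$ with $0<|x|<\delta$.
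\end{theorem}

Theorem~\ref{t:curvature} has two consequences outside the setting of diagrams. The first concerns the spaces of measures $\mathcal M_2(X,A)$ introduced by Figalli and Gigli \cite{FG} and extended to proper metric pairs by Che \cite{Che}. Che proved that they are non-negatively curved when $X$ is.

\begin{corollary}\label{c:measures}
Let $X$ be a proper geodesic space and let $A\neq X$. Then $\mathcal M_2(X,A)$ is an Alexandrov space with curvature $\geq\kappa$ if and only if $\kappa\leq0$ and $X$ has curvature $\geq0$ at every point of $X\setminus A$.
\end{corollary}

The second applies, for example, to every connected Riemannian manifold with sectional curvature $\geq\kappa$, complete or not.

\begin{corollary}\label{c:embedding}
Let $\kappa\leq0$, and let $M$ be a length space that is open in its completion and has curvature $\geq\kappa$ at every point. Then there is an injective $1$-Lipschitz map from $M$ into an Alexandrov space with curvature $\geq\kappa$ that preserves distances on a neighborhood of each point.
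\end{corollary}

Finally, \cite[Theorem~A]{CGGM} shows that $\DD_p$ is not Gromov--Hausdorff continuous for finite $p$. An elementary estimate locates the failure. A correspondence $C$ between two metric pairs induces a correspondence $C_*$ between their finite diagrams. Let $\dis_R(C_*)$ be the distortion of $C_*$ on $R$-balls, and let $\delta_R(C)$ be the distortion of $C$ \emph{relative to the distance from the distinguished subsets} (see Section~\ref{s:GH} for the definitions).

\begin{theorem}\label{t:GH}
For every correspondence $C$ between metric pairs and every $R>0$,
\[
\tfrac12R\,\delta_R(C)\leq\dis_R(C_*)\leq 2R\,\delta_R(C).
\]
\end{theorem}

Thus a sequence of correspondences $C_i$ induces Gromov--Hausdorff approximations of the diagram spaces exactly when $\delta_R(C_i)\to0$ for every $R$. We do not decide when diagram spaces converge through maps that are not induced from the pairs.

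\subsection*{Related work}
The closest earlier curvature results are \cite[Theorem~B]{CGGM}, \cite[Proposition~8.3]{BH}, and the theorem of Che \cite{Che}. All three assume a global non-negative bound on $X$. Turner \cite{Tur} showed that the classical diagram spaces are not non-negatively curved for $p\neq2$, and \cite[Section~5]{CGGM} rules out positive bounds for a large class of pairs. Bubenik and Hartsock \cite{BH} proved that $\DD_p(X,A)$ is a length space if $X$ is, and that it is geodesic if $X$ is geodesic and nearest points in $A$ exist. The ``if'' parts of Theorem~\ref{t:geodesic} use the same convex combinations as \cite{BH,CGGM}. The converses are the new content of that theorem.

For configuration spaces over Riemannian manifolds, where points are neither created nor destroyed, Erbar and Huesmann \cite{EH} showed that non-positive lower sectional curvature bounds are inherited. By contrast, a Wasserstein space of probability measures has no lower curvature bound unless its base is non-negatively curved \cite[Proposition~2.10]{Sturm}; see \cite{BMNN} for related classifications.

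The globalization theorem of Burago, Gromov, and Perelman \cite{BGP} requires completeness. Petrunin \cite{Pet} and Li \cite{Li} extended it to incomplete spaces under convexity hypotheses, and they obtain a curvature bound on the completion. Without such hypotheses the completion may have no lower bound. We show that comparison then holds for a truncated metric (Theorem~\ref{t:truncated}). The iteration in Proposition~\ref{p:hinge} is taken from the proofs of the globalization theorem by Lang and Schroeder \cite{LS} and by Alexander, Kapovitch, and Petrunin \cite{AKP}. What we add is control of a quantity that keeps the iteration away from $A$. The use of ultrapowers to handle length spaces also follows \cite{AKP}.

\subsection*{Organization}
Section~\ref{s:prelim} contains background material. We prove Theorem~\ref{t:geodesic} in Section~\ref{s:geodesic}. Section~\ref{s:hinge} establishes hinge comparison away from a closed set, and Section~\ref{s:curvature} uses it to prove Theorem~\ref{t:curvature}. Theorem~\ref{t:pointwise} and the two corollaries are proved in Section~\ref{s:local}, and Theorem~\ref{t:GH} in Section~\ref{s:GH}.

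\section{Preliminaries}\label{s:prelim}

\subsection{Spaces of persistence diagrams}
Let $(X,A)$ be a metric pair. A \emph{diagram} is a countable multiset $\sigma$ of points of $X\setminus A$ with $\|\sigma\|=(\sum_{x\in\sigma}|x|^p)^{1/p}<\infty$. We may list $*$ among the entries of a diagram, in which case it is ignored. The sum of two diagrams is their union as multisets.

A \emph{partial matching} of $\sigma$ and $\tau$ is a bijection between submultisets. It has a term $d(x,y)$ for each matched pair and a term $|x|$ for each unmatched point of either diagram. Its \emph{cost} is the $\ell_p$-norm of these terms. The metric space $\DD_p(X,A)$ is the set of diagrams, with $d_p(\sigma,\tau)$ the infimum of the costs. This agrees with the definition in \cite{CGGM}, since an unmatched point can be sent to an almost nearest point of $A$. We have $d_p(\sigma,\vn)=\|\sigma\|$, and the finite diagrams are dense.

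The distance between $\mset{x}$ and $\mset{y}$ is the \emph{truncated metric}
\[
\rho_p(x,y)=\min\bigl\{d(x,y),\,(|x|^p+|y|^p)^{1/p}\bigr\}
\]
of Bubenik and Elchesen \cite{BE}. It is a pseudometric on $X$ and a metric on $X/A$. The metric $\rho_1$ is the quotient metric, and $\rho_p\leq\rho_1\leq2\rho_p$. Any two points of the open ball $B(x,|x|/3)$ are $p$-close, so $\rho_p=d$ on that ball.

For families $(x_j)$ and $(y_j)$ in $X/A$ with the same index set, we have
\begin{equation}\label{e:upper}
d_p\bigl(\mset{x_j},\mset{y_j}\bigr)^p\leq\sum_j\rho_p(x_j,y_j)^p.
\end{equation}
If both families have $N<\infty$ entries, then
\begin{equation}\label{e:perm}
d_p\bigl(\mset{x_j},\mset{y_j}\bigr)^p=\min_{\pi\in S_N}\sum_{j=1}^N\rho_p(x_j,y_{\pi(j)})^p.
\end{equation}
Indeed, a partial matching extends to a permutation by pairing the remaining entries arbitrarily, and $\rho_p(x,y)^p\leq|x|^p+|y|^p$. It follows that $\DD_p(X,A)$ depends only on the pointed space $(X/A,\rho_p,*)$.

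We use two results of Bubenik and Hartsock \cite{BH}; for the first, see also \cite[Theorem~B]{CGGM}.
\begin{itemize}
\item $\DD_p(X,A)$ is complete if and only if $X/A$ is complete.
\item If every point of $X$ has a nearest point in $A$, then the infimum defining $d_p$ is always attained.
\end{itemize}
The second result applies to $(X/A,\{*\})$ for any pair $(X,A)$. Unmatching two points that are not $p$-close does not increase the cost. Hence \emph{any two diagrams in $\DD_p(X,A)$ have an optimal partial matching whose matched pairs are all $p$-close}.

\begin{lem}\label{l:add}
Let $\alpha,\beta,\tau$ be diagrams. Suppose that $|x|>d_p(\alpha,\beta)$ and $d(x,y)>d_p(\alpha,\beta)$ for all $x\in\tau$ and $y\in\alpha+\beta$. Then $d_p(\tau+\alpha,\tau+\beta)=d_p(\alpha,\beta)$.
\end{lem}

\begin{proof}
The inequality $\leq$ is clear. An optimal partial matching of $\tau+\alpha$ and $\tau+\beta$ therefore matches every point of $\tau$ with a point of $\tau$. Hence it restricts to a partial matching of $\alpha$ and $\beta$.
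\end{proof}

\subsection{Alexandrov spaces}
Our references are \cite{AKP,BBI,BGP}. All geodesics are minimizing. Let $\MM$ be the model plane of curvature $\kappa$. For $y,z\neq x$, let $\ca(x;y,z)$ be the angle corresponding to $x$ in a triangle of $\MM$ with side lengths $d(x,y)$, $d(x,z)$, $d(y,z)$. A quadruple $(x_0;x_1,x_2,x_3)$ satisfies \emph{$\kappa$-comparison} if
\[
\ca(x_0;x_1,x_2)+\ca(x_0;x_2,x_3)+\ca(x_0;x_3,x_1)\leq2\pi
\]
or one of these angles is undefined. For $\kappa\leq0$, an angle is undefined only if some $x_i$ equals $x_0$, and $\kappa$-comparison passes to limits of quadruples.

A metric space \emph{satisfies $\Ck$} if all its quadruples satisfy $\kappa$-comparison. It has \emph{curvature $\geq\kappa$ at $x$} if a neighborhood of $x$ satisfies $\Ck$. An \emph{Alexandrov space with curvature $\geq\kappa$} is a complete length space satisfying $\Ck$. By Toponogov's theorem, a complete Riemannian manifold with sectional curvature $\geq\kappa$ is such a space.

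Now let $\kappa\leq0$. A \emph{hinge} $h=[x;y,z]$ consists of two non-constant geodesics $[xy]$ and $[xz]$. In a geodesic space with curvature $\geq\kappa$ at $x$, its angle $\angle h$ exists as the limit of the comparison angles of its initial segments. Let $c(h)$ be the distance between the endpoints of a hinge in $\MM$ with the same angle and side lengths. We call $h$ \emph{good} if $d(y,z)\leq c(h)$, or equivalently $\ca(x;y,z)\leq\angle h$, and \emph{bad} otherwise. The following facts are standard when a geodesic space has curvature $\geq\kappa$ at $x$ (see \cite[\S2]{BGP} and \cite[Section~1]{Pet}).
\begin{itemize}
\item[(H1)] All hinges contained in a sufficiently small neighborhood of $x$ are good.
\item[(H2)] The three angles between three geodesics issuing from $x$ have sum at most $2\pi$. In particular, two adjacent angles at $x$ have sum at most $\pi$.
\end{itemize}

We say that $(x_0';x_1',x_2',x_3')$ \emph{dominates} $(x_0;x_1,x_2,x_3)$ if $d(x_0',x_i')=d(x_0,x_i)$ and $d(x_i',x_j')\geq d(x_i,x_j)$ for $1\leq i,j\leq3$. The two quadruples may lie in different spaces.

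\begin{lem}\label{l:product}
Let $\kappa\leq0$. Then the following assertions hold:
\begin{enumerate}
\item A quadruple dominated by one satisfying $\kappa$-comparison also satisfies $\kappa$-comparison.
\item If quadruples in metric spaces $Z_1,\dots,Z_N$ satisfy $\kappa$-comparison, then so does their product in the $\ell_2$-product $Z_1\times\dots\times Z_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) holds because a comparison angle increases with the opposite side.

For (2), we first note that a quadruple satisfying $\kappa$-comparison is dominated by a quadruple in $\MM$. If some $x_i$ equals $x_0$, place the other two points on opposite rays. Otherwise, enlarge the three comparison angles, keeping each at most $\pi$, until their sum is $2\pi$, and lay them out around a point of $\MM$. The product quadruple is therefore dominated by a quadruple in $\MM^N$. Since $\kappa\leq0$, this manifold has sectional curvature $\geq\kappa$. Toponogov's theorem and item (1) finish the proof.
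\end{proof}

\section{Geodesicity}\label{s:geodesic}

In this section, we prove Theorem~\ref{t:geodesic}. We then show that a $p$-intrinsic pair may be replaced by a length space without changing its diagram space.

\begin{lem}\label{l:close}
If $\DD_p(X,A)$ is a length space, then any $p$-close points $x,y$ are joined in $X\setminus A$ by curves of length arbitrarily close to $d(x,y)$. If $\DD_p(X,A)$ is geodesic, they are joined by a curve of length $d(x,y)$.
\end{lem}

\begin{proof}
Put $D=d(x,y)$, $E=(|x|^p+|y|^p)^{1/p}$, and $c=(E-D)/4>0$. Let $\xi$ be a curve from $\mset x$ to $\mset y$ of length at most $D+\eps$, where $0\leq\eps\leq 2c$. Fix $t$, and choose optimal partial matchings of $\mset x$ with $\xi(t)$ and of $\xi(t)$ with $\mset y$. Their costs $a$ and $b$ satisfy $a+b\leq D+\eps<E$. Let $m$ and $m'$ be the partners of $x$ and $y$, with the value $*$ for an unmatched point.

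Suppose that $m$ and $m'$ are not one and the same entry of $\xi(t)$. Then
\[
a\geq\bigl\|(\rho_1(x,m),|m'|)\bigr\|_p,\qquad b\geq\bigl\|(|m|,\rho_1(m',y))\bigr\|_p.
\]
Minkowski's inequality gives $a+b\geq E$, a contradiction. So $x$ and $y$ have a common partner $m(t)\in\xi(t)$.

Let $r(t)$ be the norm of the rest of $\xi(t)$. Then $a=\|(d(x,m(t)),r(t))\|_p$ and $b=\|(d(m(t),y),r(t))\|_p$. Consequently,
\[
\|(D,2r(t))\|_p\leq D+\eps,\qquad 2|m(t)|\geq|x|+|y|-D-\eps\geq2c.
\]
If $\eps$ is zero or small enough, then $r(t)\leq c/2$ for all $t$. Whenever $d_p(\xi(s),\xi(t))<c/2$, an optimal partial matching must then match $m(s)$ with $m(t)$, so that $d(m(s),m(t))\leq d_p(\xi(s),\xi(t))$. Thus $m$ is a curve from $x$ to $y$ of length at most $D+\eps$. In the geodesic case, take $\eps=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:geodesic}}
Suppose that $\DD_p(X,A)$ is a length space. In view of Lemma~\ref{l:close}, it remains to join a point $x_0\in X\setminus A$ to $*$. Let $0<\eta\leq1/4$. Given $x_k\in X\setminus A$, choose a diagram at distance at most $(\frac12+\eta)|x_k|$ from both $\mset{x_k}$ and $\vn$. An optimal partial matching must match $x_k$ with a point $x_{k+1}$ of this diagram, and
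\[
d(x_k,x_{k+1})\leq(\tfrac12+\eta)|x_k|,\qquad |x_{k+1}|\leq(\tfrac12+\eta)|x_k|.
\]
Hence $x_k$ and $x_{k+1}$ are $p$-close, $|x_k|\leq(3/4)^k|x_0|$, and
\[
\sum_k d(x_k,x_{k+1})\leq\sum_k\bigl(|x_k|-|x_{k+1}|+2\eta|x_k|\bigr)\leq(1+8\eta)|x_0|.
\]
Joining consecutive points by Lemma~\ref{l:close} gives a curve from $x_0$ to $*$ of length at most $(1+9\eta)|x_0|$. If $\DD_p(X,A)$ is geodesic, the same argument works with $\eta=0$.

Conversely, suppose that $(X,A)$ is $p$-intrinsic, and let $\sigma,\tau$ be diagrams. Using an optimal partial matching, write $\sigma=\mset{x_j}$ and $\tau=\mset{y_j}$ so that each pair $x_j,y_j$ is $p$-close or contains $*$, and $d_p(\sigma,\tau)^p=\sum_j\rho_1(x_j,y_j)^p$. Given $\eps>0$, join $x_j$ to $y_j$ by a curve $\gamma_j\colon[0,1]\to X/A$ with Lipschitz constant at most $(1+\eps)\rho_1(x_j,y_j)$. By \eqref{e:upper}, $t\mapsto\mset{\gamma_j(t)}$ is a curve from $\sigma$ to $\tau$ of length at most $(1+\eps)d_p(\sigma,\tau)$. If $(X,A)$ is $p$-geodesic, take $\eps=0$.\qed

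\begin{lem}\label{l:reduce}
Let $(X,A)$ be $p$-intrinsic, and let $\widehat X$ be $X/A$ with its induced length metric $\widehat d$. Then $\DD_p(\widehat X,\{*\})=\DD_p(X,A)$, and $\widehat d=d$ on a neighborhood of each point of $X\setminus A$. Moreover, $\widehat X$ is complete if and only if $X/A$ is.
\end{lem}

\begin{proof}
We have $\widehat d(x,*)=|x|$, and $\widehat d=d$ on $p$-close pairs. All other pairs in $X\setminus A$ satisfy $\widehat d(x,y)\geq\rho_1(x,y)\geq(|x|^p+|y|^p)^{1/p}$. Hence the two metric pairs have the same truncated metric $\rho_p$, and $\rho_p\leq\widehat d\leq2\rho_p$. The assertions follow.
\end{proof}

\section{Hinge comparison away from a closed set}\label{s:hinge}

In this section, $\kappa\leq0$. In a metric pair $(Y,B)$, we again write $|y|=d(y,B)$. The \emph{size} and the \emph{margin} of a hinge $h=[x;y,z]$ are
\[
s(h)=d(x,y)+d(x,z),\qquad \mu(h)=|y|+|z|-s(h).
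\]
Since $2|x|\geq\mu(h)$, a hinge with positive margin has its vertex outside $B$.

\begin{prop}\label{p:hinge}
Let $(Y,B)$ be a metric pair such that $Y$ is complete, geodesic, and has curvature $\geq\kappa$ at every point of $Y\setminus B$. Then every hinge with positive margin is good.
\end{prop}

\begin{proof}
Let $h=[x;y,z]$ be a bad hinge of size $s$ and margin $\mu>0$. Put $D=d(y,z)>c(h)$, and let $0<\eta<\min\{\mu/2,D/2,s/8\}$.

\smallskip
\emph{Claim. There is a bad hinge of size at most $3s/4$ and margin at least $\mu-2\eta$ whose vertex is within distance $s$ of $x$.}
\smallskip

Suppose not. We construct hinges $h_n=[x_n;y,z]$, with $h_0=h$, such that $s_n=s(h_n)$ and $c_n=c(h_n)$ are non-increasing. The inequality $s_n\leq s$ implies $\mu(h_n)\geq\mu$ and $d(x,x_n)\leq s$.

Given $h_n$, let $a_n\leq b_n$ be its side lengths. Exchanging the names of $y$ and $z$ if necessary, we assume that $b_n=d(x_n,z)$. Then $b_n\geq D/2>\eta$. Let $x_{n+1}$ be the point of the side $[x_nz]$ at distance $\eta$ from $x_n$. We have $x_{n+1}\neq y$, since otherwise $D=b_n-a_n\leq c_n\leq c_0$. Form $h_{n+1}$ from a geodesic $[x_{n+1}y]$ and the remaining part of $[x_nz]$. Then
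\begin{equation}\label{e:drop}
s_n-s_{n+1}=a_n+\eta-d(x_{n+1},y)\geq0.
\end{equation}

Consider the hinges $k=[x_n;y,x_{n+1}]$ and $k'=[x_{n+1};y,x_n]$ formed by these geodesics. Their sizes are at most $a_n+2\eta\leq3s/4$. Since $|x_{n+1}|\geq|z|-(b_n-\eta)$ and $|x_n|\geq|z|-b_n$, their margins satisfy
\begin{align*}
\mu(k)&=|y|+|x_{n+1}|-a_n-\eta\geq|y|+|z|-s_n\geq\mu,\\
\mu(k')&=|y|+|x_n|-d(x_{n+1},y)-\eta\geq|y|+|z|-s_n-2\eta\geq\mu-2\eta.
\end{align*}
By our supposition, both are good. Together with (H2), this gives
\[
\angle h_n\geq\ca(x_n;y,x_{n+1}),\qquad \angle h_{n+1}\leq\pi-\ca(x_{n+1};y,x_n).
\]
Draw a comparison triangle $\tilde y\tilde x_n\tilde x_{n+1}$ in $\MM$. Extend the side $\tilde x_n\tilde x_{n+1}$ beyond $\tilde x_{n+1}$ to a point $\tilde z$ at distance $b_n$ from $\tilde x_n$, and put $e_n=d(\tilde y,\tilde z)$. The two angle inequalities give $c_n\geq e_n\geq c_{n+1}$. This completes the construction.

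The numbers $s_n$ decrease to a limit $s_\infty\geq D$, so the expression in \eqref{e:drop} tends to zero. Up to isometries of $\MM$, a subsequence of the model configurations converges. In the limit, $d(\tilde y,\tilde x_{n+1})=d(\tilde y,\tilde x_n)+\eta$, so the points $\tilde y,\tilde x_n,\tilde x_{n+1},\tilde z$ lie on a line in this order. Hence $e_n\to s_\infty\geq D$ along the subsequence. This contradicts $e_n\leq c_0<D$ and proves the Claim.

Now apply the Claim repeatedly, with $\eta\leq2^{-j-3}\mu$ at step $j=0,1,\dots$. We obtain bad hinges with margins at least $\mu/2$ and sizes at most $(3/4)^js$. Their vertices form a Cauchy sequence at distance at least $\mu/4$ from $B$. The hinges therefore shrink to a point of $Y\setminus B$, which contradicts (H1).
\end{proof}

\begin{cor}\label{c:ball}
Under the hypotheses of Proposition~\ref{p:hinge}, the ball $B(x,|x|/3)$ satisfies $\Ck$ for every $x\in Y\setminus B$.
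\end{cor}

\begin{proof}
A hinge whose vertex and endpoints lie in this ball has size less than $4|x|/3$, so it has positive margin and is good. Now apply (H2).
\end{proof}

The next proposition removes the need for geodesics and nearest points. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. The ultrapower $X^\omega$ consists of the bounded sequences in $X$, with the distance $\lim_\omega d(x_n,x_n')$ and with sequences at distance zero identified. It is complete, it contains $X$ isometrically, and it is geodesic if $X$ is a length space \cite{AKP}. A $1$-Lipschitz function $f$ on $X$ has the $1$-Lipschitz extension $f^\omega((x_n))=\lim_\omega f(x_n)$.

\begin{prop}\label{p:ultra}
Let $(X,A)$ be a metric pair such that $X$ is a complete length space with curvature $\geq\kappa$ at every point of $X\setminus A$. Then $Y=X^\omega$ has a closed subset $B$ such that:
\begin{enumerate}
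\item $Y$ has curvature $\geq\kappa$ at every point of $Y\setminus B$;
\item $d(x,B)=d(x,A)$ for all $x\in X$;
\item every point of $Y$ has a nearest point in $B$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, $|x|$ denotes $d(x,A)$. For $x\in X$, let $r(x)$ be the supremum of the $r\in[0,|x|]$ such that $B(x,r)$ satisfies $\Ck$. The function $r$ is $1$-Lipschitz and vanishes exactly on $A$. Put $B=\{r^\omega=0\}$, a closed set containing $A$. Every quadruple in the ball $B(y,r^\omega(y))$ of $Y$ is an $\omega$-limit of quadruples satisfying $\kappa$-comparison. This proves (1).

For $x\in X$, put $e(x)=d(x,B)\leq|x|$. Corollary~\ref{c:ball} gives
\begin{equation}\label{e:radius}
r(x)\geq e(x)/3.
\end{equation}
Fix $x_0\in X$ and $\eps>0$, and put $t_k=2^{-k}\eps$. Given $x_k\in X$, take an almost nearest point of $B$ and a suitable term of a sequence representing it. This yields $x_{k+1}\in X$ with
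\[
d(x_k,x_{k+1})<e(x_k)+t_k,\qquad r(x_{k+1})<t_k.
\]
By \eqref{e:radius}, $e(x_{k+1})<3t_k$. Hence $d(x_k,x_{k+1})<7t_k$ for $k\geq1$, and the sequence converges in $X$ to a point within $e(x_0)+8\eps$ of $x_0$. The function $r$ vanishes at this point, so the point lies in $A$. Thus $|x_0|\leq e(x_0)+8\eps$, which proves (2).

We now have $|x|/3\leq r(x)\leq|x|$ on $X$, so $B$ is the zero set of $|\cdot|^\omega$. Given $y=(x_n)$, choose $a_n\in A$ with $d(x_n,a_n)\leq|x_n|+1/n$. Then $(a_n)$ is a point of $B$ at distance $|y|^\omega$ from $y$. It is a nearest point because $|\cdot|^\omega$ is $1$-Lipschitz and vanishes on $B$.
\end{proof}

\section{Lower curvature bounds}\label{s:curvature}

We first prove the four-point comparison for the truncated metric, then pass from points to diagrams, and finally exclude the remaining values of $p$ and $\kappa$.

\subsection{The truncated metric}
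Let $\kappa\leq0$ and write $\rho=\rho_2$. Put $\sn(t)=t$ if $\kappa=0$, and $\sn(t)=\sinh(\sqrt{-\kappa}\,t)/\sqrt{-\kappa}$ otherwise. Define
\[
\md(t)=\int_0^t\sn,\qquad \lambda(t)=\frac{t\sn'(t)}{\sn(t)}.
\]
Then $\md''=1-\kappa\md$, and $\lambda$ is non-decreasing with $\lambda\geq1$. Every positive $C^2$ function $F$ satisfies
\begin{equation}\label{e:identity}
(\md\circ F)''-(1-\kappa\md\circ F)=\frac{\sn(F)}{F}\Bigl(FF''-\lambda(F)(1-F'^2)\Bigr).
\end{equation}
A \emph{model function} is a function $g(t)=d(\tilde z,\tilde\gamma(t))$, where $\tilde z\in\MM$ and $\tilde\gamma$ is a unit-speed line in $\MM$. By the law of cosines, $u=\md\circ g$ is smooth and $u''=1-\kappa u$. In particular, $gg''=\lambda(g)(1-g'^2)$ and $|g'|\leq1$ wherever $g>0$.

\begin{lem}\label{l:concave}
Let $(Y,B)$ be as in Proposition~\ref{p:hinge}, and suppose that every point of $Y$ has a nearest point in $B$. Let $\gamma\colon[0,L]\to Y$ be a unit-speed geodesic whose interior avoids $B$. Let $z\in Y$ and $f(t)=\rho(z,\gamma(t))$. If a model function $g$ agrees with $f$ at $0$ and $L$, then $f\geq g$ on $[0,L]$.
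\end{lem}

\begin{proof}
Fix $t_0\in(0,L)$ and put $w=\gamma(t_0)$. We begin with an observation. If $q\in Y$ satisfies $d(q,w)<|q|+|w|$, then there is a model function $g_q$ with
\begin{equation}\label{e:barrier}
g_q(t_0)=d(q,w),\qquad g_q(t)\geq d(q,\gamma(t))\quad\text{for $t$ near $t_0$}.
\end{equation}
If $q=w$, take $g_q(t)=|t-t_0|$. Otherwise, fix a geodesic $[wq]$, and let $\theta_+$ and $\theta_-$ be its angles with the forward and backward parts of $\gamma$. Choose $\tilde q$ at distance $d(q,w)$ from $\tilde\gamma(t_0)$, at angle $\theta_+$ from the forward direction, and let $g_q$ be the resulting model function. For $t\neq t_0$ near $t_0$, the hinge $[w;q,\gamma(t)]$ has positive margin, so it is good by Proposition~\ref{p:hinge}. Since $\theta_-\leq\pi-\theta_+$, we obtain \eqref{e:barrier} on both sides of $t_0$.

Next, we show that for every $\eps>0$ there is a $C^2$ function $v$, defined near $t_0$, with
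\begin{equation}\label{e:support}
v\geq\md\circ f,\qquad v(t_0)=\md(f(t_0)),\qquad v''(t_0)\leq1-\kappa v(t_0)+\eps.
\end{equation}
Suppose first that $z\notin B$ and $f(t_0)=d(z,w)$. Then $d(z,w)\leq(|z|^2+|w|^2)^{1/2}<|z|+|w|$, and $v=\md\circ g_z$ works.

In all other cases, $f(t_0)^2=|z|^2+|w|^2$. Let $0<\delta<|w|$, and let $q$ be the point with $|q|=\delta$ on a shortest geodesic from $w$ to $B$. Then $d(q,w)=|w|-\delta$, so $g_q$ exists. Put
\[
G=g_q+\delta,\qquad F=(|z|^2+G^2)^{1/2}.
\]
Near $t_0$ we have $G(t)\geq|\gamma(t)|$ and hence $F\geq f$, with equality at $t_0$. From $FF'=GG'$ we get $F'^2\leq G'^2\leq1$. Using $\lambda(g_q)\leq\lambda(F)$ and $\lambda\geq1$, we find at $t_0$ that
\begin{align*}
FF''&=G'^2-F'^2+GG''
=G'^2-F'^2+\frac{|w|}{|w|-\delta}\,\lambda(g_q)(1-G'^2)\\
&\leq\lambda(F)(1-F'^2)+\frac{\delta}{|w|-\delta}\,\lambda(F).
\end{align*}
The value $F(t_0)$ does not depend on $\delta$. By \eqref{e:identity}, the function $v=\md\circ F$ satisfies \eqref{e:support} when $\delta$ is small.

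Finally, put $\varphi=\md\circ f-\md\circ g$, which vanishes at $0$ and $L$. Suppose that $\varphi$ takes a negative value. For small $\eps>0$, the function $\varphi(t)+\eps t(L-t)$ has a negative minimum at some $t_0\in(0,L)$, and $\varphi(t_0)<0$. With $v$ as in \eqref{e:support}, the $C^2$ function $v-\md\circ g+\eps t(L-t)$ has a local minimum at $t_0$. However, its second derivative there is at most $-\kappa\varphi(t_0)+\eps-2\eps<0$, a contradiction.
\end{proof}

\begin{thm}\label{t:truncated}
Let $\kappa\leq0$, and let $(X,A)$ be a metric pair such that $X$ is a complete length space with curvature $\geq\kappa$ at every point of $X\setminus A$. Then $(X/A,\rho_2)$ satisfies $\Ck$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:ultra}, we may assume that $X$ is geodesic and that every point has a nearest point in $A$. Let $(x_0;x_1,x_2,x_3)$ be a quadruple in $(X/A,\rho)$. All comparison angles in this proof refer to $\rho$.

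Suppose that $\rho(x_0,x_1)^2=|x_0|^2+|x_1|^2$. Since $\rho(x_1,x_j)^2\leq|x_1|^2+|x_j|^2$, our quadruple is dominated by the product of
\[
(x_0;*,x_2,x_3)\ \text{ in }(X/A,\rho)\qquad\text{and}\qquad(0;|x_1|,0,0)\ \text{ in }\R.
\]
By Lemma~\ref{l:product}, we may replace $x_1$ by $*$. The same applies to $x_2$ and $x_3$. After these replacements, each $x_i$ with $i\geq1$ is either $*$ or $2$-close to $x_0$. If some $x_i$ equals $x_0$, there is nothing to prove. This covers the case $x_0=*$.

In the remaining case, let $\gamma_i\colon[0,L_i]\to X$ be a unit-speed geodesic from $x_0$ to $x_i$, or to a nearest point of $A$ if $x_i=*$. Then $L_i=\rho(x_0,x_i)$. Since $\rho\leq d$, the triangle inequality for $\rho$ gives $\rho(\gamma_i(s),\gamma_i(t))=|s-t|$. The interior of $\gamma_i$ avoids $A$. This is clear if $x_i=*$, and otherwise $2|\gamma_i(t)|\geq|x_0|+|x_i|-L_i>0$.

Let $z\in X$ satisfy $\rho(x_0,z)>0$. Apply Lemma~\ref{l:concave} to $\gamma_i$ and $z$, with the model function given by a comparison triangle for $x_0,x_i,z$. We obtain
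\[
\ca(x_0;x_i,z)\leq\ca(x_0;\gamma_i(t),z),\qquad 0<t\leq L_i.
\]
Using this twice gives
\[
\ca(x_0;x_i,x_j)\leq\ca(x_0;\gamma_i(t),x_j)\leq\ca(x_0;\gamma_i(t),\gamma_j(t)).
\]
For small $t$, the points $\gamma_i(t)$ lie in $B(x_0,|x_0|/3)$. On this ball $\rho=d$, and $\Ck$ holds by Corollary~\ref{c:ball}. Hence the three angles $\ca(x_0;x_i,x_j)$ have sum at most $2\pi$.
\end{proof}

\subsection{From points to diagrams}

\begin{prop}\label{p:lift}
Let $(X,A)$ be any metric pair and let $\kappa\leq0$. Then $\DD_2(X,A)$ satisfies $\Ck$ if and only if $(X/A,\rho_2)$ does.
\end{prop}

\begin{proof}
The space $(X/A,\rho_2)$ embeds isometrically in $\DD_2(X,A)$, which gives one implication. For the other, it suffices by density to consider finite diagrams $\sigma_0,\dots,\sigma_3$. Pad them with copies of $*$ so that $\sigma_i=\mset{x_{i1},\dots,x_{iN}}$. By \eqref{e:perm}, we can reorder the entries of $\sigma_1,\sigma_2,\sigma_3$ so that
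\[
d_2(\sigma_0,\sigma_i)^2=\sum_{k=1}^N\rho_2(x_{0k},x_{ik})^2,\qquad i=1,2,3.
\]
By \eqref{e:upper}, the product of the quadruples $(x_{0k};x_{1k},x_{2k},x_{3k})$ dominates $(\sigma_0;\sigma_1,\sigma_2,\sigma_3)$. Now apply Lemma~\ref{l:product}.
\end{proof}

\subsection{The remaining values of $p$ and $\kappa$}

\begin{prop}\label{p:obstruction}
Let $X$ be a length space, let $A\neq X$, and let $\kappa\in\R$. If a non-empty open subset $W\subset\DD_p(X,A)$ satisfies $\Ck$, then $p=2$ and $\kappa\leq0$.
\end{prop}

\begin{proof}
Fix a finite diagram $\tau\in W$, a point $x\in X\setminus A$, and a small $\ell>0$. Given $0<\eps<\ell$, take a curve from $x$ to $A$ of length at most $|x|+\eps$. For each $s\in(0,10\ell]$, choose a point $x_s$ on this curve with $|x_s|=s$. Then
\[
|s-s'|\leq d(x_s,x_{s'})\leq|s-s'|+\eps.
\]
For $(s,t)$ in the square $S=[4\ell,5\ell]\times[9\ell,10\ell]$, put $\alpha_{s,t}=\mset{x_s,x_t}$. Any partial matching of $\alpha_{s,t}$ and $\alpha_{s',t'}$ other than $x_s\mapsto x_{s'}$, $x_t\mapsto x_{t'}$ costs at least $4\ell$. Therefore
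\[
\|(s-s',t-t')\|_p\leq d_p(\alpha_{s,t},\alpha_{s',t'})\leq\|(s-s',t-t')\|_p+2\eps.
\]
If $\ell$ is small enough, the diagrams $\tau+\alpha_{s,t}$ lie in $W$ and have the same mutual distances, by Lemma~\ref{l:add}. Letting $\eps\to0$, we see that $(S,\|\cdot\|_p)$ satisfies $\Ck$. When $\kappa>0$, we take $\ell$ small enough here for the spherical comparison angles to be defined and continuous.

Shrinking quadruples towards the center of $S$ shows that $(\R^2,\|\cdot\|_p)$ satisfies $\Cz$. For the quadruple $(0;u,-u,v)$, this says that
\[
\|u+v\|_p^2+\|u-v\|_p^2\leq2\|u\|_p^2+2\|v\|_p^2.
\]
Taking $u=(1,0)$ and $v=(0,1)$ gives $p\geq2$, while $u=(1,1)$ and $v=(1,-1)$ give $p\leq2$. Thus $S$ is Euclidean. If $\kappa>0$, the three comparison angles at the center of a small equilateral triangle in $S$ all exceed $2\pi/3$. Hence $\kappa\leq0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:curvature}}
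The space $\DD_p(X,A)$ is a complete length space if and only if $X/A$ is complete and $(X,A)$ is $p$-intrinsic. This follows from Theorem~\ref{t:geodesic} and the completeness criterion in Section~\ref{s:prelim}. By Lemma~\ref{l:reduce}, we may therefore assume in both directions that $X$ is a complete length space.

If $\DD_p(X,A)$ satisfies $\Ck$, then (1) holds by Proposition~\ref{p:obstruction}. Condition (3) holds because $y\mapsto\mset y$ preserves distances on $B(x,|x|/3)$. Conversely, (1) and (3) imply that $\DD_2(X,A)$ satisfies $\Ck$, by Theorem~\ref{t:truncated} and Proposition~\ref{p:lift}.\qed

\section{Local curvature bounds and applications}\label{s:local}

\subsection*{Proof of Theorem~\ref{t:pointwise}}
Suppose that the ball $B(\sigma,2R)$ satisfies $\Ck$. By Proposition~\ref{p:obstruction}, $p=2$ and $\kappa\leq0$. Let $x\in X\setminus A$, and suppose there is a finite diagram $\tau$ with $x\notin\tau$ and $\tau+\mset x\in B(\sigma,2R)$. By Lemma~\ref{l:add}, the map $y\mapsto\tau+\mset y$ sends a small ball about $x$ into $B(\sigma,2R)$ and preserves distances. So $X$ has curvature $\geq\kappa$ at $x$.

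Such a $\tau$ exists for each $x\in\sigma$. Indeed, truncate $\sigma$, remove one copy of $x$, and move any other copies slightly, which is possible because $X$ has no isolated points. It also exists for all $x$ with $0<|x|<\delta$ if $\delta$ is small. In this case, fix a finite $\tau\in B(\sigma,R)$, and take $\delta$ smaller than $R$ and than $|y|$ for every $y\in\tau$.

Conversely, suppose that the stated conditions hold. Let $V$ be the open set of points of $X\setminus A$ at which $X$ has curvature $\geq\kappa$. Put $A'=X\setminus V$ and $|x|'=d(x,A')\leq|x|$. By Theorem~\ref{t:curvature}, $\DD_2(X,A')$ satisfies $\Ck$. Every point $a\in A'\setminus A$ has $|a|\geq\delta$, so $|y|'=|y|$ whenever $|y|\leq\delta/2$. Choose $0<R<\delta/4$ such that $|x|'>3R$ for the finitely many $x\in\sigma$ with $|x|\geq\delta/4$. Then every point $y$ of a diagram in $B(\sigma,R)$ satisfies
\begin{equation}\label{e:alternative}
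|y|'=|y|\qquad\text{or}\qquad|y|'>2R.
\end{equation}
In particular, any $\alpha,\beta\in B(\sigma,R)$ are also diagrams on $(X,A')$. Their distance there is at most $d_2(\alpha,\beta)<2R$. By \eqref{e:alternative}, an optimal partial matching for $(X,A')$ leaves unmatched only points with $|y|'=|y|$, so it has the same cost for $(X,A)$. Thus $B(\sigma,R)$ embeds isometrically in $\DD_2(X,A')$ and satisfies $\Ck$.\qed

\medskip

We now recall the spaces in Corollary~\ref{c:measures}. The space $\mathcal M_2(X,A)$ consists of the Radon measures $\mu$ on $X\setminus A$ with $\int|x|^2\,d\mu<\infty$. The squared distance between $\mu$ and $\nu$ is the infimum of $\int d(x,y)^2\,d\pi$ over the measures $\pi$ on $(X\times X)\setminus(A\times A)$ whose marginals restrict to $\mu$ and $\nu$ on $X\setminus A$. Che \cite{Che} proved that, for $X$ proper and geodesic, $\mathcal M_2(X,A)$ is complete and geodesic, and that $\sigma\mapsto\sum_{x\in\sigma}\delta_x$ embeds $\DD_2(X,A)$ in it isometrically.

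\subsection*{Proof of Corollary~\ref{c:measures}}
Multiplying two measures by $c>0$ multiplies their distance by $\sqrt c$. Moreover, the measures $\sigma/n$, with $\sigma$ a finite diagram and $n\in\mathbb N$, are dense. To see this, restrict a measure to a large compact subset of $X\setminus A$, concentrate it on a fine finite net, and round the weights down to rational numbers. Each step has arbitrarily small cost, the discarded mass being sent to $A$.

Suppose that $X$ has curvature $\geq0$ at every point of $X\setminus A$. By Theorem~\ref{t:curvature}, every quadruple $(\sigma_i/n)_{i=0}^3$ satisfies $0$-comparison. By density, $\mathcal M_2(X,A)$ satisfies $\Cz$, and hence $\Ck$ for all $\kappa\leq0$.

Conversely, suppose that $\mathcal M_2(X,A)$ satisfies $\Ck$. Then so does $\DD_2(X,A)$, and therefore $\kappa\leq0$. Applying $\kappa$-comparison to $(\sigma_i/n)_{i=0}^3$ and letting $n\to\infty$ shows that $\DD_2(X,A)$ satisfies $\Cz$. Now apply Theorem~\ref{t:curvature}.\qed

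\subsection*{Proof of Corollary~\ref{c:embedding}}
If $M$ is complete, it is itself an Alexandrov space with curvature $\geq\kappa$, by the globalization theorem \cite{AKP,BGP}. Otherwise, let $X$ be the completion of $M$ and let $A=X\setminus M$. Then $X$ is a complete length space, and $A$ is closed and non-empty. By Theorem~\ref{t:curvature}, the map $x\mapsto\mset x\in\DD_2(X,A)$ has the required properties.\qed

\section{Gromov--Hausdorff approximations for finite $p$}\label{s:GH}

A \emph{correspondence} between $(X,A)$ and $(X',A')$ is a set $C\subset X/A\times X'/A'$ that contains $(*,*)$ and projects onto both factors. The \emph{weight} of $(x,x')\in C$ is $w(x,x')=\min\{|x|,|x'|\}$. Let $\delta_R(C)\in[0,\infty]$ be the infimum of the $\delta>0$ such that
\[
|\rho_p(x,y)-\rho_p(x',y')|\leq\delta\max\{w(x,x'),w(y,y')\}
\]
for all $(x,x'),(y,y')\in C$ of weight at most $R$.

Let $C_*$ consist of the pairs $(\mset{x_j},\mset{x_j'})$ given by finite families $(x_j,x_j')\in C$. Every finite diagram on either pair has a partner under $C_*$. Let $\dis_R(C_*)$ be the supremum of $|d_p(\sigma,\tau)-d_p(\sigma',\tau')|$ over all $(\sigma,\sigma'),(\tau,\tau')\in C_*$ with $\min\{\|\sigma\|,\|\sigma'\|\}\leq R$ and $\min\{\|\tau\|,\|\tau'\|\}\leq R$.

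\subsection*{Proof of Theorem~\ref{t:GH}}
For the upper bound, let $\delta>\delta_R(C)$, and take $(\sigma,\sigma')$ and $(\tau,\tau')$ as above. Pad their defining families $(x_j,x_j')$ and $(y_j,y_j')$ with copies of $(*,*)$ until both have $N$ entries. The weights of each family have $\ell_p$-norm at most $R$. For every $\pi\in S_N$, Minkowski's inequality therefore gives
\[
\Bigl|\bigl\|(\rho_p(x_j,y_{\pi(j)}))_j\bigr\|_p-\bigl\|(\rho_p(x_j',y'_{\pi(j)}))_j\bigr\|_p\Bigr|\leq2R\delta.
\]
The upper bound follows from \eqref{e:perm}.

For the lower bound, we may assume that $\dis_R(C_*)<\infty$. Let $(x,x'),(y,y')\in C$, and let $w\leq R$ be the larger of their weights. Consider the diagrams consisting of $n$ copies of $x$, $x'$, $y$, and $y'$, respectively. By \eqref{e:perm},
\[
n^{1/p}\,|\rho_p(x,y)-\rho_p(x',y')|\leq\dis_R(C_*)\qquad\text{whenever } n^{1/p}w\leq R.
\]
If $w=0$, let $n\to\infty$. If $w>0$, take $n=\lfloor(R/w)^p\rfloor$, so that $n^{1/p}w\geq R/2$. In both cases, $|\rho_p(x,y)-\rho_p(x',y')|\leq 2w\dis_R(C_*)/R$, as required.\qed

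\medskip

Since finite diagrams are dense, Theorem~\ref{t:GH} has the following consequence. Suppose that correspondences $C_i$ between $(X_i,A_i)$ and $(X,A)$ satisfy $\delta_R(C_i)\to0$ for every $R$. Then $(\DD_p(X_i,A_i),\vn)$ converges to $(\DD_p(X,A),\vn)$ in the pointed Gromov--Hausdorff sense of \cite[Definition~8.1.1]{BBI}. For example, this holds if $A_i=A\subset X_i\subset X$ and $d(x,X_i)\leq\eps_i|x|$ for all $x\in X$, where $0<\eps_i\to0$. In that case, relate $x'\in X_i$ to $x\in X$ when $d(x,x')\leq2\eps_i|x|$.

\end{document}
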